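\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\sat}{\mathrm{sat}}
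\DeclareMathOperator{\satdeg}{sat.deg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\shom}{\mathcal{H}\mathit{om}}

\begin{document}

\title{Optimal saturation bounds for smooth and mildly singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper finds the optimal form of the saturation bound of Ein, H\`a and Lazarsfeld, and extends it to a class of singular schemes that is shown to be sharp.

Let $S=\CC[x_0,\ldots,x_r]$ with $r\ge 2$, and let $J=(f_0,\ldots,f_p)$ be a non-zero ideal generated by forms of degrees $d_0\ge\ldots\ge d_p\ge 1$. Put $d_i=0$ for $i>p$. Write $X\subseteq\PP^r$ for the scheme defined by $J$, and $n$ for its dimension. The \emph{saturation degree} $\satdeg(J)$ is the least degree from which on $J$ agrees with its saturation $J^{\sat}$; it is $-\infty$ if $J$ is saturated. Fix $a\ge 1$, and set
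\[
\mu \ = \ ad_0+d_1+\ldots+d_r-r .
\]
When $X$ is empty, Macaulay's theorem and its analogue for powers say that $\satdeg(J^a)\le\mu$, with equality if $p=r$. Ein, H\`a and Lazarsfeld \cite[Theorem A]{EHL} proved that the inequality holds whenever $X$ is non-singular, and left open whether it is best possible. Hoa, Nguyen and Trung \cite{HNT} have since shown that $\satdeg(J^a)$ is eventually constant or linear in $a$, and have given ideals for which it lies far below $\mu$. The upper bound itself does not seem to have been improved.

Two examples from \cite{EHL} suggest that a correction term is missing. If $f_i=x_i^{d-1}\ell$ for $0\le i\le r$, with $\ell$ a linear form and $d\ge2$, then $X$ is a hyperplane and $\satdeg(J^a)=\mu-r$. If $J=(xy,yz,zx)$ is the ideal of three points in the plane, then $\satdeg(J^a)=\mu-2$ for $a\ge 2$.

Our first result identifies the correction.

\begin{theoremalpha}\label{A}
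Assume that $X$ is a non-singular scheme of dimension $n\ge 0$, possibly with components of different dimensions. Then
\[
\satdeg(J^a)\ \le\ \mu-\min\{\,n+1,\ d_r\,\}.
\]
Conversely, fix any $a\ge 1$ and $0\le n\le r-2$, and fix degrees $d_0\ge\ldots\ge d_r\ge 3$ or $d_0=\ldots=d_r=2$. Then equality holds for some such ideal $J$. When $d_r\ge n+1$ one can take $X$ to be a linear space.
\end{theoremalpha}

\noindent In particular, $\mu$ is never attained when $X\neq\varnothing$ and $p\ge r$. The remaining dimension $n=r-1$ is elementary, and there the optimal bound is $\mu-r$ (Remark \ref{divisors}).

There is also a counterpart of the equality in Macaulay's theorem. Let $\frb\subseteq S$ be the ideal of forms that vanish to order at least $\dim Z+1$ at the generic point of each irreducible component $Z$ of $X$. Let $\alpha$ be the least degree of a non-zero form in $\frb$. Thus $\alpha\ge n+1$, and if $X$ is a variety then $\frb$ is the symbolic power $I_X^{(n+1)}$.

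\begin{theoremalpha}\label{B}
Assume that $X$ is non-singular and $p=r$. If $\alpha<d_r$, or if $\alpha=d_r$ and $n\ge 1$, then
\[
\satdeg(J^a)\ =\ \mu-\alpha .
\]
Moreover, for $a=1$ and every $k<d_r$, the space $(J^{\sat}/J)_{\mu-1-k}$ is dual to $\frb_k$.
\end{theoremalpha}

\noindent The last assertion is close to the duality for residual intersections of Eisenbud and Ulrich \cite{EU}, which extends work of van Straten and of Huneke and Ulrich. Under depth conditions on the powers of $I=J^{\sat}$, they show that $I/J$ is dual to $I^{n+1}/JI^n$. Theorem \ref{B} covers only a range of degrees, but it needs no depth conditions.

When the degrees are small compared with $n$, the topology of $X$ enters.

\begin{theoremalpha}\label{C}
Assume that $X$ is non-singular of pure dimension $n$ and that $d_r\ge 2$. Let $0\le q\le n$ be such that $H^i(\PP^r,\CC)\to H^i(X,\CC)$ is surjective for all $i<q$. Then
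\[
\satdeg(J^a)\ \le\ \mu-\min\{\,n+1,\ d_{r-q}+\ldots+d_r\,\}.
\]
\end{theoremalpha}

\noindent So for smooth irreducible $X$ and $d_r\ge2$, the bound $\mu-n-1$ holds once $d_{r-1}+d_r>n$. By Barth's theorem \cite{Barth}, which allows $q=2n-r+1$, it also holds if $3n\ge 2r-3$. It does not hold unconditionally, as Segre varieties show (Example \ref{Segre}). We do not determine the exact maximum over irreducible varieties in the remaining range of small degrees. For $p<r$ the inequality of Theorem \ref{A} is that of \cite{EHL}, and the same example shows that it can then be an equality.

We turn to singular schemes. Some hypothesis is needed, since Caviglia \cite[Example 4.2.1]{Caviglia} found non-reduced curves whose saturation degree is quadratic in the degrees of the equations. For local complete intersections with rational or log canonical singularities, Chardin and Ulrich \cite{CU} and Niu \cite{Niu} bound the regularity of $J$ linearly in the $d_i$, with a coefficient that grows factorially in $n$.

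Recall that a reduced local complete intersection is \emph{$m$-Du Bois} if the natural maps $\Omega^k_X\to\underline{\Omega}^k_X$ to the graded pieces of the Du Bois complex are isomorphisms for $k\le m$. Let $\Sigma_m\subseteq X$ be the complement of the largest open set on which $X$ is a reduced, $m$-Du Bois local complete intersection. Every $\Sigma_m$ lies in the singular locus. The inequality in Theorem \ref{A} is a special case of the following.

\begin{theoremalpha}\label{D}
Assume that
\begin{equation}
\dim\Sigma_m\ \le\ m\quad\text{for every } m\ge 0. \tag{$*$}
\end{equation}
Then
\[
\satdeg(J^a)\ \le\ \mu-\min\{\alpha,\ d_r\}.
\]
If $p\ge r$, then the regularity of the graded module $J^a$ is at most $\mu-\min\{\alpha,\ d_r-1\}$.
\end{theoremalpha}

\noindent Condition $(*)$ holds for every scheme with finitely many singular points, however bad these are. In particular it holds for all reduced curves and all normal surfaces. It also holds if the singular locus is a curve along which $X$ is generically a Du Bois local complete intersection. For the three points above $\alpha=2$, and the theorem gives the true value $\mu-2$.

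None of the inequalities in $(*)$ can be relaxed.

\begin{theoremalpha}\label{E}
Fix $m\ge 0$, and take $a=1$. There are ideals $J$ generated by $r+1$ quintics, with $r$ varying, such that $X$ is a normal local complete intersection variety,
\[
\Sigma_j=\varnothing\ \text{ for } j<m,\qquad \Sigma_j\cong\PP^{m+1}\ \text{ for } j\ge m,
\]
and $\satdeg(J)-\mu$ is arbitrarily large.
\end{theoremalpha}

\noindent The same construction shows that the bound $\mu$ fails for reduced surfaces, for threefolds with simple normal crossings, and for fourfolds with canonical singularities.

As in \cite{EHL}, the proofs start from the Buchsbaum--Eisenbud complex that maps onto the $a$-th power of the ideal sheaf of $X$. This complex is not exact along $X$, and in \cite{EHL} that is repaired by blowing up. Here we stay on $\PP^r$, and divide out a subcomplex built from the Hodge filtration on local cohomology, which was studied by Musta\c{t}\u{a} and Popa \cite{MP}. Saito's vanishing theorem controls this subcomplex for every $X$. The homology that remains is supported on the sets $\Sigma_m$, and $(*)$ makes it harmless. The gain of $\alpha$ comes from computing the last obstruction group exactly.

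Section 1 collects the preliminaries, and Theorem \ref{D} is proved in \S 2. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S 3, and the examples for Theorem \ref{E} occupy \S 4. All schemes are over $\CC$. We write $\PP=\PP^r$, and $\II$ for the ideal sheaf of $X$.

\section{Preliminaries}

This section contains a local computation with powers of Koszul complexes, followed by the facts we need about the Hodge filtration.

\subsection{Powers of Koszul complexes}\label{BE}

Let $U$ be a vector bundle and $\varepsilon:U\to\OO$ a homomorphism. Buchsbaum and Eisenbud \cite[Theorem 3.1]{BE} attach to $\varepsilon$ a complex $C_\bullet$ of the form
\[
\ldots\lra S^{a,1,1}U\lra S^{a,1}U\lra S^aU\overset{S^a\varepsilon}{\lra}\OO ;
\]
see also \cite[\S 2.1]{EHL}. We index it so that $C_0=\OO$, while for $i\ge 1$ the term $C_i$ is the Schur power $S^{a,1^{i-1}}U$, a summand of $S^{a-1}U\otimes\Lambda^iU$. The construction commutes with base change, and $C_\bullet$ is exact wherever $\varepsilon$ is surjective. For $a=1$ it is the Koszul complex.

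We use it with $U=\bigoplus\OO_\PP(-d_j)$ and $\varepsilon=(f_0,\ldots,f_p)$, so that $H_0(C_\bullet)=\OO_\PP/\II^a$. Under the diagonal torus, $C_i$ splits for $i\ge1$ into line bundles $\OO_\PP(-\sum\beta_jd_j)$. The weights $\beta\in\mathbf N^{p+1}$ have sum $a+i-1$ and at least $i$ non-zero entries, and $(a,1^{i-1},0,\ldots,0)$ occurs when $i\le p+1$. The entry of the differential from weight $\beta$ to weight $\beta'$ is a constant multiple of $f^{\beta-\beta'}$, and is zero unless $\beta\ge\beta'$. In particular every summand of $C_i$ has degree at least $-b_i$, where
\[
b_i\ =\ ad_0+d_1+\ldots+d_{i-1}.
\]
Note that $C_i=0$ for $i>p+1$, and that
\[
\mu\ =\ b_{r+1}-r,\qquad \mu-d_r\ =\ b_r-r .
\]

\begin{lemma}\label{local}
Let $R$ be a regular local $\CC$-algebra, and let $C_\bullet$ be the complex attached to elements $f_0,\ldots,f_p\in R$. Suppose that the ideal $I$ they generate is also generated by a regular sequence $g_1,\ldots,g_e$. Put
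\[
M=H^e_I(R),\qquad E_k=(0:_M I^{k+1}),
\]
with $E_k=0$ for $k<0$. Then the quotient of $C_\bullet\otimes M$ by the subcomplex with terms $C_i\otimes E_{i-e-1}$ has homology only in degree $e$.
\end{lemma}

\begin{proof}
Let $B=\mathrm{gr}_I R=(R/I)[y_1,\ldots,y_e]$. The $R/I$-module $E_k/E_{k-1}$ is free on the classes of the fractions $g^{-\gamma}$ with all $\gamma_j\ge 1$ and $|\gamma|=e+k$. Hence $\bigoplus E_k/E_{k-1}$ is the graded $B$-module $H^e_{(y)}(B)$, with the $k$-th summand in degree $-e-k$.

Let $\overline C_\bullet$ be the complex over $B$ attached to the classes of the $f_j$ in $B_1$. It is graded, with $\overline C_i$ generated in degree $w_i$, where $w_0=0$ and $w_i=a+i-1$ for $i\ge 1$. The classes of the $f_j$ generate $(y)$, so the homology of $\overline C_\bullet$ is $(y)$-power torsion. Since $B$ has local cohomology along $(y)$ only in degree $e$, there are graded isomorphisms
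\[
H_{e+j}\big(\overline C_\bullet\otimes H^e_{(y)}(B)\big)\ \cong\ H_j(\overline C_\bullet).
\]
For $j\ne 0$ the right side vanishes in degrees $<a$, because $\overline C_j$ does.

Now filter $C_\bullet\otimes M$ by the subcomplexes $W_c$ with terms $C_i\otimes E_{w_i-e+c}$. This filtration is increasing and exhaustive, and $W_{-a}$ is the subcomplex in the statement. The quotient $W_c/W_{c-1}$ is the degree $-c$ part of $\overline C_\bullet\otimes H^e_{(y)}(B)$. For $c>-a$ it therefore has homology only in degree $e$, and the lemma follows.
\end{proof}

\subsection{The Hodge filtration on local cohomology}

Let $Z\subseteq\PP$ be a reduced closed subscheme of pure codimension $e\ge 1$. The local cohomology sheaf $\cM=\cH^e_Z(\OO_\PP)$ underlies a mixed Hodge module. It thus carries a Hodge filtration by coherent subsheaves $F_k\cM$, whose formation commutes with restriction to open sets. We index it as in \cite{MP}, and put $E_k\cM=(0:_\cM\II_Z^{k+1})$. We use the following facts.

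\begin{enumerate}
\item[(H1)] One has $F_k\cM=0$ for $k<0$, and vector fields map $F_k\cM$ into $F_{k+1}\cM$. Moreover $\II_Z\cdot F_k\cM\subseteq F_{k-1}\cM$ \cite[Lemme 3.2.6]{Saito1}, so that $F_k\cM\subseteq E_k\cM$.
\item[(H2)] On an open set where $Z$ is a local complete intersection, $F_k\cM=E_k\cM$ for all $k\le m$ if and only if $Z$ is $m$-Du Bois \cite[Theorem F]{MP}. In particular the two filtrations agree at smooth points of $Z$.
\item[(H3)] A reduced hypersurface is $m$-Du Bois if and only if its minimal exponent is at least $m+1$ \cite{MOPW}, \cite{JKSY}. For $h,\nu\ge 2$, the minimal exponent of $w_1^h+\ldots+w_\nu^h$ along $w=0$ is $\nu/h$.
\end{enumerate}

\subsection{A vanishing theorem}

The next statement takes the place of the vanishing theorem for normal bundles in \cite{EHL}. It is a standard consequence of Saito's vanishing theorem; the argument is the one used for Hodge ideals on projective space in \cite{MPideals}.

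\begin{proposition}\label{vanishing}
With $\cM$ as above, $H^j\big(\PP,F_k\cM(\ell)\big)=0$ for all $j>0$, all $k$, and all $\ell\ge -r$.
\end{proposition}

\begin{proof}
Put $\cG_k=\omega_\PP\otimes \mathrm{gr}^F_k\cM$. We show by induction on $k$ that $\cG_k(u)$ has no higher cohomology for any $u>0$. This is trivial for $k<0$. Let $\Theta$ be the tangent bundle of $\PP$, and consider the twisted graded de Rham complex
\[
\ldots\lra\Lambda^2\Theta\otimes\cG_{k-2}(u)\lra\Theta\otimes\cG_{k-1}(u)\lra\cG_k(u),
\]
with last term in degree $0$. By Saito's theorem \cite[\S 2.g]{Saito2} it has no hypercohomology in positive degrees. The Euler sequence gives each $\Lambda^i\Theta$ a finite left resolution by sums of line bundles of non-negative degree. So by induction all terms but the last have no higher cohomology. The same then holds for the last term.
\end{proof}

\section{Proof of Theorem \ref{D}}

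We first construct, for arbitrary $J$, a complex that approximates $\OO_\PP/\II^a$. In this construction some of the $f_j$ may be zero.

Let $\OO_\PP\to\cQ^\bullet$ be the Cousin resolution. It is an injective resolution, and $\cQ^e$ is the direct sum of the injective hulls of the residue fields at the points of codimension $e$. For $1\le e\le r$, let $X_e$ be the union of the irreducible components of $X$ of codimension $e$, with the reduced structure. Then
\[
\cM^e\ =\ \cH^e_{X_e}(\OO_\PP)
\]
is the sheaf of cocycles in $\cQ^e$ supported on $X_e$. For $i\ge0$ we therefore have complexes
\[
\cA_i\ =\ \bigoplus_e F_{i-e-1}\cM^e\,[-e]\ \subseteq\ \cQ^\bullet,\qquad \cB_i\ =\ \cQ^\bullet/\cA_i ,
\]
where $\cA_i$ has zero differential. Note that $\cA_0=\cA_1=0$. (For a smooth variety $X$ and $i\ge1$, $\cB_i$ is the derived push-forward of $\OO((i-1)\mathbf E)$ from the blow-up of $X$, with $\mathbf E$ the exceptional divisor. These are the objects used in \cite{EHL}.) There are exact sequences
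\begin{multline}\label{les}
H^j(\OO_\PP(\ell))\lra\HH^j(\cB_i(\ell))\\ \lra\bigoplus_e H^{j+1-e}\big(F_{i-e-1}\cM^e(\ell)\big)\lra H^{j+1}(\OO_\PP(\ell)).
\end{multline}

\begin{lemma}\label{columns}
\begin{enumerate}
\item[(i)] $\HH^j(\cB_i(\ell))=0$ if $j>r$.
\item[(ii)] $\HH^j(\cB_i(\ell))=0$ if $\ell\ge -r$ and $j\ge\max\{1,i-1\}$.
\item[(iii)] $\HH^r(\cB_i(-k-r-1))$ is dual to the space of forms of degree $k$ that, for every $e$, vanish to order at least $i-e$ at the generic points of $X_e$. For $i=r+1$ this space is $\frb_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{les}, since $\dim X_e\le r-e$. In (ii), a summand of \eqref{les} can be non-zero only if $i>e$. Then $j+1-e>0$, and Proposition \ref{vanishing} applies.

For (iii), write $F^e=F_{i-e-1}\cM^e$. The group in question is the cokernel of
\[
\bigoplus_e H^{r-e}\big(F^e\otimes\omega_\PP(-k)\big)\lra H^r(\omega_\PP(-k)).
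\]
By Serre duality it is dual to the kernel of $S_k\to\bigoplus_e\Ext^e(F^e,\OO_\PP(k))$. Here a form $g$ goes to the classes of the maps
\[
F^e\ \subseteq\ \cQ^e\overset{g}{\lra}\cQ^e(k).
\]
As $F^e$ is supported in codimension $e$, we have $\Hom(F^e,\cQ^{e-1}(k))=0$. So such a class vanishes exactly when $gF^e=0$. Since $F^e\subseteq\cQ^e$, this can be tested at the generic points of $X_e$. By (H2), the stalk of $F^e$ at such a point is the part of the injective hull killed by the $(i-e)$-th power of the maximal ideal. By Matlis duality its annihilator is that power.
\end{proof}

Let $T$ be the total complex of $C_\bullet\otimes\cQ^\bullet$, with $C_i\otimes\cQ^j$ in cohomological degree $j-i$. It is quasi-isomorphic to $C_\bullet$. By (H1) we have $\II\cdot\cA_i\subseteq\cA_{i-1}$, so
\[
G\ =\ \bigoplus_i C_i\otimes\cA_i
\]
is a subcomplex of $T$. Its term $C_i\otimes F_{i-e-1}\cM^e$ lies in degree $e-i$, so $G$ is concentrated in negative degrees. We put
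\[
D\ =\ T/G .
\]
This is a bounded complex with coherent cohomology, whose $i$-th column is $C_i\otimes\cB_i$.

\begin{proposition}\label{supports}
One has $\cH^0(D)=\OO_\PP/\II^a$ and $\cH^j(D)=0$ for $j>0$. For $m\ge 0$, the sheaf $\cH^{-m-1}(D)$ is supported on $\Sigma_m$.
\end{proposition}

\begin{proof}
The first assertion holds for $T$, and hence for $D$. Away from $X$, the complex $T$ is exact and $G=0$. It remains to work on an open set where $X$ is a reduced local complete intersection of codimension $e$. There $X=X_e$, and the other $X_{e'}$ are empty. Define
\begin{equation}\label{Gprime}
G'\ =\ \bigoplus_i C_i\otimes E_{i-e-1}\cM^e\,[-e],
\end{equation}
so that
\[
G\ \subseteq\ G'\ \subseteq\ C_\bullet\otimes\cM^e[-e]\ \subseteq\ T .
\]
The last inclusion is a quasi-isomorphism, because $\cM^e[-e]\simeq R\underline\Gamma_X(\OO_\PP)$ and $C_\bullet$ is exact off $X$. By Lemma \ref{local}, $T/G'$ then has cohomology only in degree $0$. If $X$ is $m$-Du Bois on the open set, (H2) shows that $G'/G$ is concentrated in degrees $\le -m-2$. The sequence
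\begin{equation}\label{GGD}
0\lra G'/G\lra D\lra T/G'\lra 0
\end{equation}
now gives $\cH^{-m-1}(D)=0$ there.
\end{proof}

Assume $(*)$ for the rest of this section. Then no twist of $\cH^{-m-1}(D)$ has cohomology in degrees $>m$. Hence the natural maps
\begin{equation}\label{compare}
\HH^j(D(t))\lra H^j\big((\OO_\PP/\II^a)(t)\big)\ \text{ are bijective for } j\ge 0 .
\end{equation}
If $X$ is non-singular then $D\simeq\OO_\PP/\II^a$, so in addition $\HH^{-1}(D(t))=0$.

The columns of index $<i$ form a subcomplex of $D$; call the quotient $D_{\ge i}$. Columns $0$ and $1$ together are quasi-isomorphic to $S^aU\to\OO_\PP$. Since $r\ge 2$, the group $\HH^0$ of the $t$-th twist of this complex is $(S/J^a)_t$. The kernel of the map from $(S/J^a)_t$ to $H^0((\OO_\PP/\II^a)(t))$ is $((J^a)^{\sat}/J^a)_t$. So \eqref{compare} yields a surjection
\begin{equation}\label{defect}
\HH^{-1}\big(D_{\ge 2}(t)\big)\lra\big((J^a)^{\sat}/J^a\big)_t ,
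\end{equation}
which is bijective when $X$ is non-singular.

Filtering by columns gives a spectral sequence with first page
\begin{equation}\label{ss}
K_{i,j}\ =\ \HH^j\big(C_i\otimes\cB_i(t)\big)\quad (i\ge 2)\qquad\Longrightarrow\qquad\HH^{j-i}\big(D_{\ge 2}(t)\big).
\end{equation}
Its differentials lower $i$ and raise $j-i$ by one. By Lemma \ref{columns}(ii),
\begin{equation}\label{easy}
K_{i,i-1}\ =\ K_{i,i}\ =\ 0\quad\text{if } t\ge b_i-r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Let $t\ge\mu-\min\{\alpha,d_r\}$. By \eqref{defect} it suffices to show that $K_{i,i-1}=0$ for all $i\ge 2$. For $i>r+1$ this is Lemma \ref{columns}(i). For $i\le r$ it follows from \eqref{easy}, as $t\ge b_r-r$. Finally, every summand of $C_{r+1}(t)$ is of the form $\OO_\PP(-k-r-1)$ with $k\le\mu-1-t<\alpha$. So $K_{r+1,r}=0$ by Lemma \ref{columns}(iii). This proves the saturation bound.

Now let $p\ge r$ and $1\le j\le r$. Column $0$ of $D$ resolves $\OO_\PP$, so \eqref{compare} and the five lemma give
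\[
H^j(\II^a(t))\ \cong\ \HH^{j-1}(D_{\ge 1}(t)).
\]
The groups contributing to the right side are $\HH^{i+j-1}(C_i\otimes\cB_i(t))$ with $1\le i\le r+1-j$. By Lemma \ref{columns} they vanish for $t\ge b_{r+1-j}-r$. Since $b_{r+1-j}\le b_r+1-j$, the sheaf $\II^a$ is $(\mu-d_r+1)$-regular. The regularity of $J^a$ is the larger of $\reg(\II^a)$ and $\satdeg(J^a)$, and the second assertion follows.
\end{proof}

\section{The non-singular case}

In this section $X$ is non-singular. Then \eqref{defect} is bijective, so \eqref{ss} gives lower bounds as well as upper bounds.

\subsection{Proof of Theorem \ref{B}}

Let $p=r$ and $t=\mu-1-k$. As $C_{r+2}=0$, no differential of \eqref{ss} arrives at $K_{r+1,r}$. Those leaving it land in subquotients of the $K_{i,i}$ with $2\le i\le r$.

If $k<d_r$, then \eqref{easy} applies to all $i\le r$. Therefore
\[
\big((J^a)^{\sat}/J^a\big)_t\ \cong\ K_{r+1,r}.
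\]
The bundle $C_{r+1}(t)$ has $\OO_\PP(-k-r-1)$ as a summand, and equals it when $a=1$. By Lemma \ref{columns}(iii), $K_{r+1,r}$ has $\frb_k^*$ as a summand, and equals it when $a=1$. This proves the duality. If $\alpha<d_r$, taking $k=\alpha$ gives $\satdeg(J^a)\ge\mu-\alpha$.

Suppose next that $k=\alpha=d_r$ and $n\ge 1$, so that $t=b_r-r-1$. Then \eqref{easy} still applies for $i<r$. By Lemma \ref{columns}(iii), $K_{r,r}$ is dual to a sum of spaces of forms of degree $\le 0$ that vanish on the $n$-dimensional components of $X$. So $K_{r,r}=0$, and the non-zero group $K_{r+1,r}$ again survives.

In both cases Theorem \ref{D} gives the opposite inequality. \qed

\subsection{Proof of Theorem \ref{A}}

The upper bound follows from Theorem \ref{D}, since $\alpha\ge n+1$. For the examples we use the usual dimension count:
\begin{equation}\label{count}
\parbox{0.82\textwidth}{the $v$-tuples that fail to span a vector space of dimension $e\le v$ form a set of codimension $v-e+1$.}
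\end{equation}

Suppose first that $d_r\ge n+1$. Take general forms $f_0,\ldots,f_r$ of the given degrees vanishing on a linear space of dimension $n$. By \eqref{count} they cut it out as a scheme. Here $\alpha=n+1\le d_r$, with strict inequality if $n=0$. So Theorem \ref{B} gives $\satdeg(J^a)=\mu-n-1$.

Suppose now that $2\le d_r\le n\le r-2$. Choose a linear space $Y_1$ of dimension $n$ and a line $Y_2$ disjoint from it. Their union $Y$ is cut out by quadrics. Take general forms $f_0,\ldots,f_{r-1}\in I_Y$ of the given degrees. By \eqref{count} they generate $\II_Y$ along $Y$, and by Bertini's theorem they cut out a reduced finite set away from $Y$. If $d_r\ge 3$, let $f_r$ be a non-zero form of degree $d_r$ in $I_{Y_1}I_{Y_2}^2$. If all the degrees are $2$, let $f_r=0$; this gives the same ideal as $f_r=f_{r-1}$. In either case $X$ is the disjoint union of $Y$ and a reduced finite set, so it is non-singular of dimension $n$.

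Put $t=\mu-d_r-1=b_r-r-1$. We show that $K_{r,r-1}$ contributes to \eqref{defect}. The differentials leaving it vanish by \eqref{easy}, and the only one arriving is
\[
\delta:K_{r+1,r-1}\lra K_{r,r-1}.
\]
So it is enough to find a non-zero linear form $\lambda$ on $K_{r,r-1}$ with $\lambda\delta=0$.

The summand of $C_r(t)$ of weight $(a,1^{r-1},0)$ is $\omega_\PP$. Since $F_0\cM^{r-1}\otimes\omega_\PP=\omega_{Y_2}$, the sequence \eqref{les} for this summand reads
\[
\HH^{r-1}(\cB_r\otimes\omega_\PP)\lra H^n\big(F_{n-1}\cM^{r-n}\otimes\omega_\PP\big)\oplus H^1(\omega_{Y_2})\lra H^r(\omega_\PP).
\]
Let $\lambda$ be the resulting map $K_{r,r-1}\to H^1(\omega_{Y_2})=\CC$. The first summand in the middle already maps onto $H^r(\omega_\PP)$. Indeed, by the proof of Lemma \ref{columns}(iii), this says that the constant $1$ does not annihilate $F_{n-1}\cM^{r-n}$. Hence $\lambda\ne 0$.

Every weight of $C_{r+1}$ has non-zero last entry. So all entries of the differential into the chosen summand are multiples of $f_r$. By naturality of \eqref{les}, $\lambda\delta$ factors through multiplication by $f_r$ on $F_1\cM^{r-1}$. This multiplication is zero, because $f_r\in I_{Y_2}^2$. Thus $\satdeg(J^a)\ge\mu-d_r$. \qed

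\begin{remark}\label{divisors}
Suppose that $n=r-1$ and $p\ge r$. Then $J=gJ'$, where $g$ has degree $\ge 1$ and $J'$ defines a reduced finite set, possibly empty. Applying \cite[Theorem A]{EHL} to $J'$ gives $\satdeg(J^a)\le\mu-r\deg g\le\mu-r$. If $d_r\ge2$, the value $\mu-r$ is attained by $f_i=x_i^{d_i-1}\ell$, $0\le i\le r$.
\end{remark}

\subsection{Proof of Theorem \ref{C}}

Let $X$ have pure codimension $e=r-n$, and put $\II^m=\OO_\PP$ for $m\le 0$. For $m\ge1$ the sheaf $\OO_\PP/\II^m$ is Cohen--Macaulay of codimension $e$. So by (H2) the inclusion $\cA_{e+m}\subseteq\shom(\OO_\PP/\II^m,\cQ^\bullet)$ is a quasi-isomorphism. Hence $\cB_{e+m}\simeq R\shom(\II^m,\OO_\PP)$, and Serre duality gives
\begin{equation}\label{dual}
\HH^{r-j}\big(\cB_{e+m}(-k-r-1)\big)^*\ \cong\ H^j\big(\PP,\II^m(k)\big).
\end{equation}
Together with \eqref{les} and Proposition \ref{vanishing}, this shows that
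\begin{equation}\label{negative}
H^j(\II^m(k))=0\quad\text{for } j\le n,\ k<0 \text{ and all } m .
\end{equation}
This is the Kodaira vanishing theorem for thickenings of \cite{BBLSZ}. We extend it to some non-negative twists.

\begin{lemma}\label{deRham}
Let $q$ be as in Theorem \ref{C}. Then $H^j(\II^m(k))=0$ whenever $j\le q$ and $j+k<m$.
\end{lemma}

\begin{proof}
Let $W=\mathbf A^{r+1}\smallsetminus\{0\}$, and let $V\subseteq W$ be the preimage of $X$, with conormal bundle $N^*$. The hypothesis gives $H^j(\PP,X;\CC)=0$ for $j\le q$. By the Gysin sequence, $H^j(W,V;\CC)=0$ for $j\le q$ as well.

Let $\cL_m^\bullet$ be the subcomplex of the algebraic de Rham complex of $W$ with terms $\cL^i_m=\II_V^{m-i}\,\Omega^i_W$. For $l\ge0$ the quotient $\cL_l^\bullet/\cL_{l+1}^\bullet$ is
\[
S^lN^*\lra S^{l-1}N^*\otimes\Omega^1_W|_V\lra\ldots\lra\Omega^l_W|_V ,
\]
the standard resolution of $\Omega^l_V$. Therefore $\Omega_W^\bullet/\cL_m^\bullet$ maps quasi-isomorphically to the truncated de Rham complex $\Omega_V^{<m}$. By Grothendieck's comparison theorem, $\HH^j(W,\cL_m^\bullet)\cong H^j(W,V;\CC)$ for $j<m$. So this group vanishes if $j<m$ and $j\le q$.

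We now use induction on $k$, the case $k<0$ being \eqref{negative}. Let $k\ge 0$, so that $j<m$. The part of $H^l(W,\cL^i_m)$ of weight $k$ under scaling is
\[
\Lambda^iS_1\otimes H^l\big(\PP,\II^{m-i}(k-i)\big).
\]
Thus in weight $k$ the hypercohomology spectral sequence has $H^j(\II^m(k))$ in the column $i=0$. No differential arrives at this term. Those leaving it involve the groups $H^{j+1-i}(\II^{m-i}(k-i))$ with $i\ge 1$, which vanish by induction. So $H^j(\II^m(k))$ is a quotient of $\HH^j(W,\cL_m^\bullet)=0$.
\end{proof}

To prove the theorem, let $\kappa=\min\{n+1,\,d_{r-q}+\ldots+d_r\}$ and $t\ge\mu-\kappa$. We must show that $K_{i,i-1}=0$ for $2\le i\le r+1$. For $i\le r-q$ this follows from \eqref{easy}, since $t\ge b_{r-q}-r$. Otherwise $i=r+1-j$ with $0\le j\le q$. By \eqref{dual}, $K_{i,i-1}$ is then dual to a sum of groups $H^j(\II^{n+1-j}(k))$ with
\[
k\ \le\ b_i-t-r-1\ \le\ \kappa-1-(b_{r+1}-b_i)\ \le\ n-2j .
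\]
The last step uses $d_r\ge 2$. These groups vanish by Lemma \ref{deRham}. \qed

\begin{example}[Segre varieties]\label{Segre}
Let $X=\PP^1\times\PP^{n-1}\subseteq\PP^{2n-1}$, with $n\ge 4$, be defined by the maximal minors of a generic $2\times n$ matrix. The minors map the blow-up of $X$ onto the Grassmannian $\mathrm{Gr}(2,n)$, which has dimension $2n-4$. So $2n-3$ general linear combinations of them generate an ideal $J$ that cuts out $X$.

These quadrics are a system of parameters of the Pl\"ucker algebra $A=S^{SL_2}$, which is Gorenstein with canonical module $A(-n)$. Hence $A$ modulo these quadrics is non-zero in Pl\"ucker degree $n-3$. Since $A$ is a direct summand of $S$, it follows that $J\ne J^{\sat}$ in degree $2n-6$. For $a=1$ we have $p=r-3$ and $\mu=2n-5$. Thus $\satdeg(J)=\mu$, and the bound of \cite{EHL} is attained by an irreducible variety.

Now repeat three of the generators, so that $p=r$ and $\mu=2n+1$. For $n\ge 5$ equality holds in Theorem \ref{C}, with $q=2$. For $n\ge 6$ one has $\satdeg(J)>\mu-n-1$.
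\end{example}

\section{Proof of Theorem \ref{E}}

The examples are families of cones whose locus of vertices has very negative normal bundle. The same kind of negativity is present in the non-reduced curves of \cite{Caviglia}. Fix integers $h,\nu\ge 2$, and put
\[
m=\lfloor\nu/h\rfloor,\qquad s=m+1,\qquad\rho=hs-\nu\ge 1,\qquad d=h+1 .
\]
Let $c$ be any integer with $\rho c>\nu d$.

\subsection{The construction}

Let $z_0,\ldots,z_s$ be coordinates on $\PP^s$. Let $\PP^N$ have coordinates $u$ and $v_{j,\beta}$, where $1\le j\le\nu$ and $\beta$ runs over the monomials of degree $c$ in $z$. Define $Y\subseteq\PP^s\times\PP^N$ by the equations
\[
z_i\,v_{j,\,z_{i'}\gamma}\ =\ z_{i'}\,v_{j,\,z_i\gamma},
\]
where $\gamma$ runs over the monomials of degree $c-1$. Define $X\subseteq Y$ by the equations $\sum_j v_{j,\beta}^h=0$ for all $\beta$. Let $Z\cong\PP^s$ be the locus where all $v_{j,\beta}$ vanish.

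Over the chart $z_i=1$, the equations of $Y$ say that $v_{j,\beta}=\beta(z)\,w_j$, where $w_j=v_{j,z_i^c}$. There $Y$ is $\mathbf A^s\times\PP^\nu$ with fibre coordinates $(u:w)$, and $X$ is given by $w_1^h+\ldots+w_\nu^h=0$. So $X$ is a reduced local complete intersection of dimension $n=s+\nu-1$ with singular locus $Z$. It is a normal variety if $\nu\ge 3$. By (H3),
\[
\Sigma_j=\varnothing\ \text{ for } j<m,\qquad\Sigma_j=Z\ \text{ for } j\ge m .
\]

The functions $w_j/u$ transform like the local generators $z_i^c$ of $\OO_Z(c)$. Hence $N_{Z/Y}=\OO_Z(-c)^{\oplus\nu}$ and $\OO_Y(X)|_Z=\OO_Z(-hc)$. By adjunction,
\begin{equation}\label{adj}
\omega_Y(sX)|_Z\ =\ \omega_Z(-\rho c).
\end{equation}

Embed $\PP^s\times\PP^N$ in $\PP=\PP^r$ by the Segre map. Then $Z$ is a linear space and $\II(h)$ is globally generated. Let $e=r-n$, so that $r+1=(e+s)+\nu$. Let $J$ be generated by
\[
e+s\ \text{ general sections of }\II(d)\quad\text{and}\quad\nu\ \text{ general sections of }\II\cdot\II_Z(d),
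\]
and write $U=U'\oplus U''$ accordingly. By \eqref{count}, the first $e+s$ forms generate $\II$ along $Z$. Away from $Z$ both linear systems generate $\II(d)$, so by \eqref{count} the $r+1$ forms generate $\II$ there too. Thus $J$ defines $X$.

\subsection{The saturation degree}

We take $a=1$, so that $\mu=(r+1)d-r$. Abbreviate $E_k=E_k\cM^e$ and $F_k=F_k\cM^e$. By (H2), $E_k/F_k$ is zero for $k<m$ and is supported on $Z$ for all $k$. The support of $E_m/F_m$ is all of $Z$.

\begin{lemma}\label{quotient}
One has $(E_m/F_m)\otimes\OO_Z\cong\omega_Z(r+1-\rho c)$.
\end{lemma}

\begin{proof}
Locally on $\PP$, let $g_1,\ldots,g_{e-1}$ be equations of $Y$ forming part of a coordinate system, and let $g_e$ cut out $X$ on $Y$. Modulo $E_{m-1}=F_{m-1}$, the sheaf $E_m$ is generated by the fractions $g^{-\gamma}$ with all $\gamma_j\ge1$ and $|\gamma|=e+m$. Suppose that $\gamma_j\ge 2$ for some $j<e$. Then $g_jg^{-\gamma}\in F_{m-1}$, so $F_m$ contains
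\[
\frac{\partial}{\partial g_j}\big(g_jg^{-\gamma}\big)\ =\ (1-\gamma_j)\,g^{-\gamma}\ -\ \gamma_e\,\frac{\partial g_e}{\partial g_j}\cdot\frac{g_j}{g_e}\,g^{-\gamma}.
\]
Using these relations repeatedly, we see that $E_m/F_m$ is generated by the single fraction $1/(g_1\cdots g_{e-1}g_e^{s})$.

This fraction generates the subsheaf of $\cM^e$ killed by the ideal of the divisor $sX\subseteq Y$. That subsheaf is $\omega_{sX}\otimes\omega_\PP^{-1}$. By \eqref{adj}, $(E_m/F_m)\otimes\OO_Z$ is therefore a quotient of the line bundle $\omega_Z(r+1-\rho c)$. Its support is all of $Z$, so it equals this line bundle.
\end{proof}

\begin{proposition}\label{failure}
One has $\satdeg(J)\ge\mu+\rho c-\nu d$.
\end{proposition}

\begin{proof}
Put
\[
t\ =\ \mu-1+\rho c-\nu d\ =\ (e+s)d+\rho c-r-1 .
\]
Since $t\ge\mu$, all summands of the Koszul complex $C_\bullet(t)$ have degree $\ge -r$. So its terms have no higher cohomology, and by Proposition \ref{vanishing} neither do those of $G(t)$. As $G$ lives in negative degrees, we get
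\[
\HH^0(D(t))\ =\ \HH^0(T(t))\ =\ (S/J)_t .
\]
The complex $G'$ of \eqref{Gprime} is here defined on all of $\PP$, and $T/G'\simeq\OO_X$. Hence \eqref{GGD} gives
\[
(J^{\sat}/J)_t\ \cong\ \HH^0\big((G'/G)(t)\big).
\]
The complex $G'/G$ is concentrated in degrees $\le -s$, and it is supported on the $s$-dimensional set $Z$. So the group on the right is $H^s(\cN(t))$, where
\[
\cN=\coker\Big(\Lambda^{e+s+1}U\otimes E_{m+1}\lra\Lambda^{e+s}U\otimes E_m/F_m\Big).
\]

Project $\Lambda^{e+s}U$ onto its summand $\det U'=\OO_\PP(-(e+s)d)$. The non-zero entries of the Koszul differential into this summand are, up to sign, the last $\nu$ generators of $J$. They lie in $\II\cdot\II_Z$, so they map $E_{m+1}$ into $\II_ZE_m$. Therefore $\cN(t)$ surjects onto
\[
\det U'\otimes(E_m/F_m)\otimes\OO_Z(t),
\]
which is $\omega_Z$ by Lemma \ref{quotient}. The kernel is supported on $Z$, so $H^s(\cN(t))$ surjects onto $H^s(\omega_Z)\ne 0$.
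\end{proof}

Theorem \ref{E} follows on taking $h=4$ and $\nu=4m+3$, and letting $c$ grow. \qed

\begin{example}
Other values of $(h,\nu)$ give the low-dimensional examples mentioned in the Introduction. For $(3,2)$, $X$ is a union of three smooth surfaces through a line. For $(2,2)$, it is a union of two smooth threefolds crossing normally along a plane. For $(2,3)$, it is a fourfold with $A_1$ singularities along a plane. In each case $\satdeg(J)-\mu$ is unbounded as $c$ grows.
\end{example}

\end{document}
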